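\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathscr{H}}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Stretching and Family Band Width Estimates]{A Stretching Theorem for Families of Bands and Sharp Family Band Width Estimates}
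\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fiber bundle satisfies the sharp family band width estimate as soon as it satisfies a width estimate with any constant. No spin condition and no upper bound on the dimension are needed. For a bundle over the circle whose total space has dimension at least five, we show that this happens exactly when the total space has no metric of positive scalar curvature. It follows that Gromov's band width conjecture is equivalent to Rosenberg's $S^1$-stability conjecture in every dimension. The proofs use fiberwise graphs of prescribed mean curvature.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $Z$ be a connected closed manifold of dimension $n-1\geqslant2$. The band $Z\times[-1,1]$ always carries metrics of positive scalar curvature (PSC), and Gromov asked how wide they can be. For $\sigma>0$, put
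\begin{equation}
\ell=\ell(n,\sigma):=2\pi\sqrt{\frac{n-1}{n\sigma}}.
\end{equation}

\begin{conj}[{\cite[Section 11.12, Conjecture C]{Gro2018}}]\label{GromovConj}
Suppose that $\dim Z\geqslant5$ and that $Z$ has no PSC metric. Then in every metric on $Z\times[-1,1]$ with scalar curvature at least $\sigma$, the two boundary components are at distance at most $\ell$.
\end{conj}

Dirac operators prove this for spin manifolds with a suitable index obstruction; see, for example, \cite{Ce2020,Zeid2020,Zeid2022,CZ2024}. R\"ade \cite{Rade2023} used $\mu$-bubbles to prove the estimate for orientable $Z$ with $\dim Z\leqslant6$, $\dim Z\neq4$. Generic regularity \cite{CMSW} extends his result to $\dim Z\leqslant10$; see \cite[Theorem 1.2]{Chen}. Bi and Zhu \cite{BZdescent} treated enlargeable manifolds in all dimensions.

Now let $\pi\colon N\to B$ be a smooth fiber bundle with fiber $Z$ over a connected closed manifold. Then $M:=N\times[-1,1]$ is a bundle of bands $X_b:=Z_b\times[-1,1]$, with boundary components $\p_\pm M:=N\times\{\pm1\}$. Song proposed the following family version.

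\begin{conj}[{\cite[Conjecture 0.2]{Song}}]\label{SongConj}
Suppose that $\dim Z\neq4$ and that $N$ has no fiberwise PSC metric. Then $\dist(\p_-M,\p_+M)\leqslant\ell$ for every Riemannian metric on $M$ whose fibers have scalar curvature at least $\sigma$.
\end{conj}

Song proved this when the vertical tangent bundle is spin and $N$ has infinite family $\widehat A$-area \cite[Theorem 0.6]{Song}. Chen \cite{Chen} then treated foliated bands of infinite vertical $\widehat A$-cowaist, assuming that the band or the foliation is spin. His result includes a strict bound for the leafwise width and a comparison theorem involving the boundary mean curvature. Without a spin condition, one can apply an estimate for a single band to the total space. As noted in \cite{Song}, this loses the sharp constant, since $n$ is replaced by $n+\dim B$.

In this paper we show that the sharp constant does not depend on the nature of the obstruction. A \emph{fiberwise metric} on $M$ is a smooth metric $g=\{g_b\}_{b\in B}$ on the vertical tangent bundle. We denote its scalar curvature by $k_g$. We write $H_g$ for the mean curvature of $\p X_b$, that is, the divergence of the outer unit normal. The width of $g$ is
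\begin{equation}
\wid(g):=\min_{b\in B}\dist_{g_b}\big(Z_b\times\{-1\},Z_b\times\{1\}\big).
\end{equation}
It bounds $\dist(\p_-M,\p_+M)$ from above for every Riemannian metric extending $g$.

\begin{defn}
The bundle $N\to B$ has \emph{finite family width} if the widths of the fiberwise metrics on $M$ with $k_g\geqslant1$ are bounded above by some constant, which may depend on the bundle. Otherwise it has \emph{infinite family width}.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{MainTheorem}
Let $N\to B$ have finite family width, and let $g$ be a fiberwise metric on $M$ with $k_g\geqslant\sigma>0$. Then
\begin{equation}\label{Sharp}
\wid(g)<2\pi\sqrt{\frac{n-1}{n\sigma}}.
\end{equation}
More precisely, if $-\frac\ell2<t_-<t_+<\frac\ell2$ and
\begin{equation}
H_g\geqslant\mp\sqrt{\frac{(n-1)\sigma}{n}}\,\tan\frac{\pi t_\pm}{\ell}\qquad\text{on }\p_\pm M,
\end{equation}
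then $\wid(g)\leqslant t_+-t_-$.
\end{thm}

The hypothesis is also necessary for \eqref{Sharp}, so it cannot be weakened. It holds for all bundles covered by Song's theorem (Remark \ref{SongRemark}). Every bundle admits metrics with $k_g\geqslant\sigma$ and width arbitrarily close to $\ell$ \cite[Example 0.4]{Song}. Thus, for every bundle, the supremum of the widths is either exactly $\ell$ or infinite.

Over the circle we determine which of the two cases occurs.

\begin{thm}\label{CircleTheorem}
Let $B=S^1$ and $\dim N\geqslant5$. Then $N\to S^1$ has finite family width if and only if the manifold $N$ has no PSC metric.
\end{thm}

This gives a criterion over an arbitrary base, in which any obstruction to PSC on a closed manifold can be used.

\begin{cor}\label{BaseCor}
Let $B'$ be a connected closed manifold that fibers over $S^1$, and let $B'\to B$ be a smooth map. Suppose that the total space of the pullback of $N$ to $B'$ has dimension at least $5$ and has no PSC metric. Then the conclusions of Theorem \ref{MainTheorem} hold for $N\to B$. In particular, they hold if $\dim N\geqslant4$ and $N\times S^1$ has no PSC metric.
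\end{cor}

Example \ref{NonspinExample} gives such bundles whose fiber, base and total space all carry PSC metrics, and whose fiber has a non-spin universal cover. The results of \cite{Song,Chen} do not apply to them. Taking $B'=B$ also proves \cite[Conjecture 1.8\,(1)]{Chen} for the bundles of bands $M\to B$ with $\dim N\geqslant5$ whose base fibers over the circle.

Our results have the following consequence for a single band.

\begin{cor}\label{PointCor}
For a connected closed manifold $Z$ with $\dim Z\geqslant4$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $Z\times[-1,1]$ has a metric with scalar curvature at least $\sigma$ and width at least $\ell$;
\item[$(b)$] $Z\times\R$ has a complete PSC metric;
\item[$(c)$] $Z\times S^1$ has a PSC metric.
\end{itemize}
\end{cor}

Hence, for each $Z$, Conjecture \ref{GromovConj} is equivalent to the Rosenberg--Stolz conjecture on $Z\times\R$ \cite[Section 7]{RS1994} and to Rosenberg's $S^1$-stability conjecture \cite[Conjecture 1.24]{Ros2007}. To our knowledge, this was known for general $Z$ only in the dimensions where smooth $\mu$-bubbles are available \cite{Rade2023,CRZ2023}. We do not prove Conjectures \ref{GromovConj} and \ref{SongConj} in general. Over the circle, what remains of Conjecture \ref{SongConj} for $\dim Z\geqslant5$ is the question of whether a PSC mapping torus has a fiberwise PSC metric.

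The key step is a stretching theorem (Theorem \ref{Stretching}). Minimizing hypersurfaces can be singular and can jump as $b$ varies. We replace them by graphs of prescribed mean curvature, which are smooth and unique, and therefore vary smoothly with $b$. The use of such graphs comes from Schoen and Yau's regularization of Jang's equation \cite{SY1981}, which Brendle and Wang \cite{BW} used in arbitrary dimension. Graph deformations that enlarge distances while controlling a weighted scalar curvature appear in \cite{OpenAI}. We add three ingredients. The first is an inequality that recovers the sharp coefficient $\frac n{n-1}$ on an $n$-dimensional graph. The second is a conformal change, with uniform bounds, that restores a pointwise scalar curvature bound without losing the length gained. The third is a construction that folds mean convex domains from successive fibers into a closed PSC manifold. It relies on Gromov's mean convex smoothing \cite{Gro2014} and on Gromov--Lawson doubling \cite{GL1980a}.

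Section \ref{Section1} introduces potentials and constructs the graphs. Section \ref{Section2} contains the stretching theorem and the folding construction. In Section \ref{Section3} we give examples and prove the results stated above. The appendix proves the smoothing lemma.

\section{Potentials and Families of Graphs}\label{Section1}

In this section, we encode a large width by a function on $M$ and use this function to prescribe the mean curvature of a family of graphs. Derivatives, integrals and curvatures are taken along the fibers unless stated otherwise. The fibers of $M$ have dimension $n\geqslant3$, and nothing is assumed to be orientable.

\subsection{Width Functions and Potentials}

\begin{lemma}\label{WidthFunction}
Suppose that $\wid(g)>t_+-t_->0$, and let $I$ be an open interval containing $[t_-,t_+]$. Then there is a smooth function $\rho\colon M\to I$ with $|\nabla\rho|<1$ on $M$ and $\pm(\rho-t_\pm)>0$ on $\p_\pm M$.
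\end{lemma}

\begin{proof}
On one fiber, such a function is obtained by rescaling, truncating and smoothing the distance from $Z_b\times\{-1\}$; cf.\ \cite[Section 7]{CZ2024}. The conditions are open, so in a local trivialization the same function works on nearby fibers. They are also convex, so the local choices can be combined by a partition of unity on $B$.
\end{proof}

\begin{rmk}\label{SongRemark}
Choose a horizontal distribution on $M$ and a metric $g_B$ on $B$, and put $g_\lambda:=g\oplus\lambda^2g_B$. For large $\lambda$, the full differential of $\rho$ has $g_\lambda$-norm less than $1$. Hence
\begin{equation}\label{AdiabaticWidth}
\lim_{\lambda\to\infty}\dist_{g_\lambda}(\p_-M,\p_+M)=\wid(g).
\end{equation}
A bound for the distance in the total space is therefore the same as a bound for $\wid(g)$; cf.\ \cite[Section 2]{Chen}. In particular, \cite[Theorem 0.6]{Song} shows that bundles with infinite family $\widehat A$-area have finite family width.
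\end{rmk}

The next conditions are familiar from both the $\mu$-bubble and the Dirac operator methods \cite{Gro2023,Rade2023,CZ2024}.

\begin{defn}
Let $g$ be a fiberwise metric with $k_g>0$, and let $\alpha>0$. An \emph{$\alpha$-potential} for $g$ is a smooth function $h\colon M\to\R$ such that
\begin{equation}
k_g+\alpha h^2-2|\nabla h|>0\quad\text{on }M,\qquad H_g\pm h>0\quad\text{on }\p_\pm M.
\end{equation}
\end{defn}

\begin{lemma}\label{PotentialLemma}
Suppose that $k_g\geqslant\sigma>0$. On $I:=\big(-\frac{\pi}{\sqrt{\alpha\sigma}},\frac{\pi}{\sqrt{\alpha\sigma}}\big)$ define $\Phi(t):=\sqrt{\sigma/\alpha}\,\tan\big(\frac12\sqrt{\alpha\sigma}\,t\big)$. Then $g$ has an $\alpha$-potential in each of the following cases:
\begin{itemize}
\item[$(a)$] there are $t_-<t_+$ in $I$ with $H_g\geqslant\mp\Phi(t_\pm)$ on $\p_\pm M$ and $\wid(g)>t_+-t_-$;
\item[$(b)$] $\wid(g)\geqslant\frac{2\pi}{\sqrt{\alpha\sigma}}$.
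\end{itemize}
\end{lemma}

\begin{proof}
We have $2\Phi'=\sigma+\alpha\Phi^2$. In case $(a)$, take $h=\Phi\circ\rho$ with $\rho$ from Lemma \ref{WidthFunction}. Since $H_g$ is bounded, $(b)$ implies $(a)$ for $t_\pm$ close to the endpoints of $I$.
\end{proof}

\subsection{Fiberwise Graphs of Prescribed Mean Curvature}\label{Subsection1.2}

Fix a fiberwise PSC metric $g$ with an $\alpha$-potential $h$. We consider the two cases
\begin{equation}
(\alpha,\beta)=\Big(\frac n{n-1},4\Big)\qquad\text{and}\qquad(\alpha,\beta)=(1,2),
\end{equation}
where $\beta$ is a constant that appears in Proposition \ref{GraphProp} below.

Extend $g$ to the bundle $\widehat M:=N\times(\R/4\Z)\supset M$, whose fibers $\widehat X_b$ are closed. Let $r$ be the fiberwise signed distance from $\p M$, negative in the interior of $M$. For small $\ve>0$, the set $\{|r|\leqslant6\ve\}$ is the disjoint union of tubular neighborhoods $U_\pm$ of $\p_\pm M$, on which $r$ is smooth. Since $\Delta r=H_g$ on $\p M$, we may assume that $\Delta r\pm h>0$ on $U_\pm\cap M$. The bundle of bands
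$$M^\circ:=\{r\leqslant-2\ve\},$$
with fibers $X_b^\circ$, is isomorphic to $M$. Fix a smooth function $\chi\colon\widehat M\to[0,1]$ that equals $1$ on $\{r\leqslant-\ve\}$ and is supported in the interior of $M$.

From now on, $c$ and $C$ denote positive constants that may depend on these data, but \emph{not on $b\in B$ or on the parameter $T$}.

\begin{prop}\label{GraphProp}
There is $\delta>0$ such that for every $T\geqslant1$ there is a smooth function $f\colon\widehat M\to\R$ with the following properties. Here $\hat k$ and $\hat\Delta$ are the scalar curvature and the Laplacian of $\hat g:=g+df\otimes df$. In $(b)$--$(d)$, norms and integrals refer to $\hat g$.
\begin{itemize}
\item[$(a)$] $|f\mp T|\leqslant C$ on $U_\pm$. On $\{|r|\leqslant4\ve\}$, the $g$-derivatives of $f$ of each positive order are bounded independently of $b$ and $T$.
\item[$(b)$] $\hat k\leqslant C$, $|df|\leqslant1$ and $|\hat\Delta f|+|d\chi|+|\hat\Delta\chi|\leqslant C$.
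\item[$(c)$] $\vol\big(\widehat X_b\cap\{|f-j|<1\}\big)\leqslant C$ for all $j\in\R$, and $\|\phi\|_{L^{2n/(n-2)}}\leqslant C\|\phi\|_{H^1}$ for all $\phi\in H^1(\widehat X_b)$.
\item[$(d)$] For all $\phi\in H_0^1(X_b)$,
\begin{equation}\label{Gap}
\int_{X_b}\big(\beta|d\phi|^2+\hat k\phi^2\big)\geqslant\delta\int_{X_b}\phi^2.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Write $\cH(f):=\Div_g\big(\nabla f/\sqrt{1+|\nabla f|^2}\big)$.

\smallskip
\emph{Step 1: the equation.} Choose a smooth function $y\colon[-6\ve,6\ve]\to[-1,1]$ with $y'<0$ and $y(\mp6\ve)=\pm1$, and let $w$ be a primitive of $y/\sqrt{1-y^2}$. Then $w$ is continuous on the closed interval. Its slope is $+\infty$ at the left endpoint and $-\infty$ at the right endpoint. Moreover,
$$\cH(w\circ r)=y'(r)+y(r)\Delta r,$$
and the right-hand side is smooth on all of $U_\pm$. We take $y$ so $C^1$-close to $1$ on $[-6\ve,0]$ that $\cH(w\circ r)\pm h>0$ on $U_\pm\cap M$. We then extend $h$ smoothly to $\widehat M$ so that this inequality holds on all of $U_\pm$.

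By compactness, there are $\delta>0$ and $\eta\in(0,1)$ such that
\begin{equation}\label{Barrier}
\cH(w\circ r)\pm h>\eta\quad\text{on }U_\pm,
\end{equation}
and such that $k_g\geqslant\delta$ and $k_g+\alpha(h+\xi)^2-2|\nabla h|\geqslant\delta$ on $M$ whenever $|\xi|\leqslant2\eta$. Let $m\colon\R\to\R$ be smooth and convex, with $m(t)=\max\{t,0\}$ for $|t|\geqslant\eta$. Put $\Lambda:=\max|h|+1$ and $T_1:=T+\Lambda+1$, and define on $\widehat M\times\R$
\begin{equation}
\begin{aligned}
F(x,t):={}&-h(x)+m\big(h(x)+t-T-\Lambda\big)-m\big(-h(x)-t-T-\Lambda\big)\\
&+\frac\eta2\big(\tanh(t-T)+\tanh(t+T)\big).
\end{aligned}
\end{equation}
Then $F_t>0$ and $\pm F(x,\pm T_1)>0$. For $|t|\leqslant T_1$, the function $F$ and each of its derivatives are bounded independently of $T$.

The first $m$-term vanishes for $t\leqslant T$, and the second vanishes for $t\geqslant-T$. Hence the gradient of $F$ in $x$ has the form $\nabla F=(m'-1)\nabla h$, so $|\nabla F|\leqslant|\nabla h|$. If $\nabla F\neq0$, then both arguments of $m$ are less than $\eta$, and so $|F+h|\leqslant2\eta$. It follows that
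\begin{equation}\label{FInequality}
k_g\geqslant\delta,\qquad k_g+\alpha F^2-2|\nabla F|\geqslant\delta\qquad\text{on }M\times\R.
\end{equation}
On each closed fiber $\widehat X_b$ we will solve
\begin{equation}\label{PMC}
\cH(f)=F(x,f).
\end{equation}

\smallskip
\emph{Step 2: existence.} Let $f$ be a solution. The induced metric on its graph in $\widehat X_b\times\R$ is $\hat g$. Let $\nu$ be the upward unit normal and $A$ the second fundamental form, with $\tr A=F$. Put
$$\Theta:=\langle\nu,\p_t\rangle=(1+|\nabla f|^2)^{-1/2},\qquad s:=\sqrt{1-\Theta^2}.$$
The tangential part of $\p_t$ is $\p_t^\top=(\Theta^2\nabla f,s^2)$, and it has length $s$. Since $\p_t$ is parallel, the Jacobi identity gives
\begin{equation}\label{Jacobi}
\hat\Delta\Theta+\big(|A|^2+\Ric(\nu,\nu)\big)\Theta=-dF(\p_t^\top)\leqslant-s^2F_t+s\Theta|\nabla F|,
\end{equation}
where $\Ric$ is the Ricci tensor of $g+dt^2$.

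The maximum principle applied to \eqref{PMC} gives $|f|\leqslant T_1$. Thus \eqref{Jacobi} implies
\begin{equation}\label{Jacobi2}
\hat\Delta\Theta\leqslant C\Theta-(1-\Theta^2)F_t.
\end{equation}
At a minimum point of $\Theta$, this yields a positive lower bound for $\Theta$ that depends on $T$. So $\nabla f$ is bounded, and higher estimates follow from \cite[Theorem 13.1]{GT} and Schauder theory.

The same estimates hold uniformly for the right-hand sides $\lambda F+(1-\lambda)t$, $\lambda\in[0,1]$. For $\lambda=0$ we have the solution $f=0$. The linearized operators are invertible, because the right-hand sides have positive $t$-derivative. The continuity method therefore solves \eqref{PMC}. The solution is unique by the maximum principle, so it depends smoothly on $b$ by the implicit function theorem.

\smallskip
\emph{Step 3: proof of $(b)$ and $(c)$.} The mean curvature $F$ of the graph is bounded by $C$. The Gauss equation
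\begin{equation}\label{Gauss}
\hat k=k_g-2\Ric(\nu,\nu)+F^2-|A|^2
\end{equation}
gives $\hat k\leqslant C$. We have $|df|_{\hat g}=s$ and $\hat\Delta f=F\Theta$. For any fixed smooth function $\psi$ on $\widehat M$, the function $\hat\Delta\psi$ is the trace of $\nabla^2\psi$ along the graph plus $F\,d\psi(\nu)$. It is therefore bounded independently of $b$ and $T$. This proves $(b)$.

Multiply \eqref{PMC} by $\max\{-1,\min\{1,f-j\}\}$ and integrate by parts. This gives
$$\int_{\{|f-j|<1\}}\Theta|\nabla f|^2\,d\vol_g\leqslant C.$$
Since $d\vol_{\hat g}=(\Theta|\nabla f|^2+\Theta)\,d\vol_g$, the volume bound follows.

Extend $g$ to a Riemannian metric on the closed manifold $\widehat M$, and embed $\widehat M$ isometrically in a Euclidean space. The fibers then have uniformly bounded second fundamental forms. Hence the graphs become closed Euclidean submanifolds with mean curvature vector bounded by $C$. The Michael--Simon inequality \cite{MS} gives $\|\psi\|_{L^{n/(n-1)}}\leqslant C\int(|d\psi|+|\psi|)$ on them. Taking $\psi=|\phi|^{2(n-1)/(n-2)}$ proves $(c)$.

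\smallskip
\emph{Step 4: proof of $(a)$.} Because of the infinite slopes of $w$, the maximum of $w\circ r-f$ on $U_+\cap\widehat X_b$ is attained at an interior point $x_0$. By \eqref{Barrier},
$$F(x_0,f(x_0))\geqslant\cH(w\circ r)(x_0)>-h(x_0)+\eta\geqslant F(x_0,T).$$
Thus $f(x_0)>T$, and $f\geqslant T-(\max w-\min w)$ on $U_+$. The same argument applies to $-f$ on $U_-$. Together with $|f|\leqslant T_1$, this proves the first assertion.

It follows that $F_t(x,f(x))\geqslant c$ on $U_\pm$. Fix a cutoff function $0\leqslant\psi\leqslant1$ that is supported in $\{|r|<6\ve\}$ and equals $1$ on $\{|r|\leqslant5\ve\}$. Let $\gamma\in(0,1)$. If $\Theta-\gamma\psi$ has a negative minimum, then $\Theta<\gamma$ at the minimum point, and \eqref{Jacobi2} gives
$$0\leqslant\hat\Delta(\Theta-\gamma\psi)\leqslant C\gamma-c(1-\gamma^2)$$
there. This is impossible for a small $\gamma$ independent of $b$ and $T$. So $\Theta\geqslant\gamma$ on $\{|r|\leqslant5\ve\}$. Interior estimates for \eqref{PMC}, applied to $f\mp T$, now prove $(a)$.

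\smallskip
\emph{Step 5: proof of $(d)$.} Put $q:=d\log\Theta$. Equations \eqref{Jacobi} and \eqref{Gauss} give
$$\hat k\geqslant R+2\Div_{\hat g}q+2|q|^2,\qquad R:=k_g+F^2+|A|^2-2s|\nabla F|.$$
Multiplying by $\phi^2$ and integrating by parts, we obtain
\begin{align}
\int\big(2|d\phi|^2+\hat k\phi^2\big)&\geqslant\int\big(2|d\phi-\phi q|^2+R\phi^2\big),\label{Two}\\
\int\big(4|d\phi|^2+\hat k\phi^2\big)&\geqslant\int\big(|2d\phi-\phi q|^2+(R+|q|^2)\phi^2\big).\label{Four}
\end{align}
If $\alpha=1$, then $R\geqslant\delta$ on $X_b$ by \eqref{FInequality}, and \eqref{Two} proves $(d)$.

Let $\alpha=\frac n{n-1}$. At a point of the graph, choose an orthonormal frame with $\p_t^\top=se_1$. Since $d\Theta=-A(\p_t^\top,\cdot)$, we have $|q|^2\geqslant s^2A_{11}^2/\Theta^2$. By the Cauchy--Schwarz inequality,
$$|A|^2+|q|^2\geqslant\frac{A_{11}^2}{\Theta^2}+\sum_{i=2}^nA_{ii}^2\geqslant\frac{F^2}{n-1+\Theta^2}.$$
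Furthermore,
$$1+\frac1{n-1+\Theta^2}\geqslant\frac n{n-1}-\frac{\Theta^2}{(n-1)^2}\geqslant\frac n{n-1}\Big(1-\frac{\Theta^2}2\Big)\geqslant\frac{n}{n-1}\,s.$$
Using \eqref{FInequality}, we conclude that
$$R+|q|^2\geqslant(1-s)k_g+s\Big(k_g+\frac n{n-1}F^2-2|\nabla F|\Big)\geqslant\delta$$
on $X_b$. Now \eqref{Four} proves $(d)$.
\end{proof}

\section{Stretching and Folding}\label{Section2}

In this section, we make two conformal changes of the metric $\hat g$, one for each value of $\alpha$. Norms and integrals refer to $\hat g$ unless indicated otherwise.

Both changes use a weighted estimate of Agmon type \cite{Agmon}. Let $a>0$, and let $u\in H^1_0(X_b)$ be a weak solution of $-a\hat\Delta u+\hat ku=v$. For $\kappa>0$ and $j\in\Z$, put $\zeta:=e^{-\kappa|f-j|}$. Then $|d\zeta|\leqslant\kappa\zeta$, and testing the equation with $\zeta^2u$ gives
\begin{equation}\label{AgmonEq}
\int\big(a|d(\zeta u)|^2+\hat k\zeta^2u^2\big)=\int\big(\zeta^2uv+a|d\zeta|^2u^2\big)\leqslant\int\zeta^2uv+a\kappa^2\int\zeta^2u^2.
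\end{equation}

\subsection{The Stretching Theorem}

\begin{thm}[Stretching theorem]\label{Stretching}
If some fiberwise PSC metric on $M$ has an $\frac n{n-1}$-potential, then $N\to B$ has infinite family width.
\end{thm}

\begin{proof}
Apply Proposition \ref{GraphProp} with $(\alpha,\beta)=(\frac n{n-1},4)$. Put
$$a:=\frac{4(n-1)}{n-2},\qquad p:=\frac{n+2}{n-2},\qquad L:=-a\hat\Delta+\hat k.$$
The metric $u^{4/(n-2)}\hat g$ has scalar curvature $u^{-p}Lu$. We will find a constant $c_0>0$ independent of $T$ and a smooth function $u$ on $M^\circ$ such that
\begin{equation}\label{Goal}
u>c_0,\qquad Lu>u^p.
\end{equation}

We first work on one fiber $X=X_b$. Since $a>4$, inequality \eqref{Gap} gives
\begin{equation}\label{Coercive}
\int\big(a|d\phi|^2+\hat k\phi^2\big)\geqslant c\|\phi\|_{H^1}^2,\qquad\phi\in H_0^1(X).
\end{equation}
Note that $p+1=\frac{2n}{n-2}$, with conjugate exponent $p':=\frac{p+1}p$. Thus $L$ has a Dirichlet inverse $L^{-1}\colon L^{p'}(X)\to H_0^1(X)$. The volume of $X$ grows with $T$, so we use the norms
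$$[v]_\theta:=\max_{j\in\Z}\|v\|_{L^\theta(X\cap\{j\leqslant f<j+1\})}.$$

Let $u=L^{-1}v$, and fix $\kappa$ such that $a\kappa^2$ is half the constant in \eqref{Coercive}. Then \eqref{AgmonEq}, \eqref{Coercive} and the Sobolev inequality of Proposition \ref{GraphProp}\,$(c)$ give
$$\|\zeta u\|_{L^{p+1}}\leqslant C\|\zeta v\|_{L^{p'}}\leqslant C\sum_{i\in\Z}e^{-\kappa|i-j|}\,[v]_{p'}.$$
Since $j$ is arbitrary, $[L^{-1}v]_{p+1}\leqslant C[v]_{p'}$.

For a constant $\lambda>0$, define $\mathcal T(u):=L^{-1}(|u|^p+\lambda)$ on $L^{p+1}(X)$. H\"older's inequality and the volume bound in Proposition \ref{GraphProp}\,$(c)$ give a constant $C_1$, independent of $b$ and $T$, such that
\begin{align*}
[\mathcal T(u)]_{p+1}&\leqslant C_1\big([u]_{p+1}^p+\lambda\big),\\
[\mathcal T(u)-\mathcal T(u')]_{p+1}&\leqslant C_1\big([u]_{p+1}+[u']_{p+1}\big)^{p-1}[u-u']_{p+1}.
\end{align*}
Choose $\varrho>0$ with $C_1(2\varrho)^{p-1}\leqslant\frac12$, and put $\lambda:=\varrho/(2C_1)$. Then $\mathcal T$ is a contraction of the ball $\{[u]_{p+1}\leqslant\varrho\}$. Its fixed point $u\in H_0^1(X)$ satisfies
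$$Lu=|u|^p+\lambda.$$

By Proposition \ref{GraphProp}\,$(b)$, we have $L\chi\leqslant C_2$ for a constant $C_2>0$ independent of $b$ and $T$. Hence $L(u-\lambda\chi/C_2)\geqslant0$. Testing with the negative part and using \eqref{Coercive}, we get $u\geqslant\lambda\chi/C_2$. Since $u^{p-1}\in L^{n/2}$, the Brezis--Kato theorem \cite{BK} shows that $u$ is locally in $L^\theta$ for all $\theta<\infty$. By elliptic regularity, $u$ is smooth on $\{r<-\ve\}$, where it is positive. So \eqref{Goal} holds on $X_b^\circ$ with $c_0:=\lambda/(2C_2)$.

Now fix $T$. The metric $\hat g$ depends smoothly on $b$, and the inequalities \eqref{Goal} are strict. In a local trivialization of $M^\circ$, the function found on one fiber therefore satisfies \eqref{Goal} on all nearby fibers. Since $L$ is linear and $u\mapsto u^p$ is convex, \eqref{Goal} is preserved under convex combinations with coefficients that are constant on each fiber. A partition of unity on $B$ now gives the required function on $M^\circ$.

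The fiberwise metric $u^{4/(n-2)}\hat g$ on $M^\circ\cong M$ has scalar curvature greater than $1$, and it dominates $c_0^{4/(n-2)}df\otimes df$. By Proposition \ref{GraphProp}\,$(a)$, its width is at least $2c_0^{2/(n-2)}(T-C)$. This tends to infinity with $T$.
\end{proof}

\subsection{Mean Convex Domains}

Domains are allowed to be disconnected in what follows. We use Proposition \ref{GraphProp} with $(\alpha,\beta)=(1,2)$.

\begin{prop}\label{ConvexProp}
Suppose that some fiberwise PSC metric on $M$ has a $1$-potential. Then there are a fiberwise PSC metric $\tilde g$ and a smooth function $f$ on $M^\circ$, with $\pm f>0$ on $\p_\pm M^\circ$, that have the following property. For every $b\in B$ there is a compact domain $\Omega\subset\Int X_b^\circ$ with smooth boundary such that $X_b^\circ\cap\{f=0\}\subset\Int\Omega$ and $\p\Omega$ is strictly mean convex for $\tilde g_b$.
\end{prop}

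The domain $\Omega$ need not depend continuously on $b$. To construct it, we need a form of Gromov's mean convex smoothing \cite{Gro2014}; see also \cite[Section 3]{BZsmoothing}. We write $\Per$ for the perimeter.

\begin{lemma}\label{SmoothingLemma}
Let $Y$ be a connected noncompact Riemannian manifold without boundary, and let $\mu$ be a positive smooth function on $Y$. Let $E\subset Y$ be a relatively compact set that minimizes $\Per(E)-\int_E\mu$ among relatively compact sets of finite perimeter. Suppose that $E$ contains, up to a null set, a neighborhood of a nonempty compact set $\Gamma$. Then $\Gamma$ lies in the interior of a compact domain with smooth, strictly mean convex boundary.
\end{lemma}

A proof is given in the appendix.

\begin{proof}[Proof of Proposition \ref{ConvexProp}]
By \eqref{Gap}, the Dirichlet problem
\begin{equation}\label{OmegaEq}
-2\hat\Delta\omega+\hat k\omega=1+f^2\quad\text{on }X_b,\qquad\omega=0\quad\text{on }\p X_b
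\end{equation}
has a unique solution. It is positive in the interior and depends smoothly on $b$. Proposition \ref{GraphProp}\,$(b)$ gives $(-2\hat\Delta+\hat k)\big(\chi(1+f^2)\big)\leqslant C(1+f^2)$. By comparison, as in the preceding proof,
\begin{equation}\label{OmegaLower}
\omega\geqslant c(1+f^2)\quad\text{on }\{r\leqslant-\ve\}.
\end{equation}
Next, use \eqref{AgmonEq} with $a=2$, $j=0$ and $4\kappa^2=\delta$. Together with \eqref{Gap} and the volume bound, it gives $\|\zeta\omega\|_{L^2}\leqslant C\|\zeta(1+f^2)\|_{L^2}\leqslant C$. Therefore
\begin{equation}\label{OmegaUpper}
\int_{X_b\cap\{|f|\leqslant2\}}\omega\leqslant C.
\end{equation}

On the interior of $M$, put $\tilde g:=\omega^{2/(n-1)}\hat g$. Thus $\tilde g=u^{4/(n-2)}\hat g$, where $u=\omega^{2/a}$ and $a=\frac{4(n-1)}{n-2}$. Since $0<2/a<1$, we have
$$\frac{-a\hat\Delta u+\hat ku}u\geqslant\frac{-2\hat\Delta\omega+\hat k\omega}\omega>0.$$
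So $\tilde g$ is a fiberwise PSC metric. Its hypersurface area element is $\omega$ times that of $\hat g$.

Fix $b$ and write $X=X_b$. For large $T$, the set $X\cap\{|f|\leqslant2\}$ is disjoint from $U_\pm$. By \eqref{OmegaUpper} and the coarea formula, there are regular values $\tau_-\in(-2,-1)$ and $\tau_+\in(1,2)$ of $f$ such that
$$K:=X\cap\{\tau_-\leqslant f\leqslant\tau_+\}\qquad\text{satisfies}\qquad\Per_{\tilde g}(K)\leqslant C.$$
Choose a smooth compact domain $K_0\subset\Int K$ containing $\Gamma:=X\cap\{f=0\}$ in its interior. Choose a vector field $V$ with $|V|_{\tilde g}\leqslant1$ that extends the outer unit normal of $K_0$. Let $\mu$ be a positive smooth function such that $\mu>\Div_{\tilde g}V$ on $K_0$ and $\mu=\mu_0$ outside $K$. Here $\mu_0>0$ is a small constant, which may depend on $b$ and $T$.

By compactness for sets of finite perimeter, the functional
$$\mathcal A(E):=\Per_{\tilde g}(E)-\int_E\mu\,d\vol_{\tilde g}$$
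has a minimizer $E$ among subsets of $X^\circ$. The perimeter is measured in $\Int X$, so contact with $\p X^\circ$ is counted. The divergence theorem gives
\begin{align*}
\Per_{\tilde g}(E\cup K_0)-\Per_{\tilde g}(E)&\leqslant\Per_{\tilde g}(K_0)-\Per_{\tilde g}(E\cap K_0)\\
&\leqslant\int_{K_0\setminus E}\Div_{\tilde g}V\,d\vol_{\tilde g}.
\end{align*}
By minimality, $K_0\setminus E$ is a null set. Also, $\mathcal A(E)\leqslant\mathcal A(K)$ implies, for small $\mu_0$, that
\begin{equation}\label{PerBound}
\Per_{\tilde g}(E)\leqslant\Per_{\tilde g}(K)+\mu_0\vol_{\tilde g}(X^\circ)\leqslant C.
\end{equation}

We claim that $E$ stays away from $\p X^\circ$ once $T$ exceeds a bound independent of $b$. Let $\mathcal C$ be one of the two components of $X\cap\{-3\ve\leqslant r\leqslant-2\ve\}$. On $\{-4\ve<r<-\ve\}$, rewrite \eqref{OmegaEq} as
$$-2\hat\Delta\omega+\Big(\hat k-\frac{1+f^2}\omega\Big)\omega=0.$$
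By Proposition \ref{GraphProp}\,$(a)$ and \eqref{OmegaLower}, this equation is uniformly elliptic with uniformly bounded coefficients. Harnack's inequality therefore gives
$$g\leqslant\hat g\leqslant Cg,\qquad\omega_0\leqslant\omega\leqslant C\omega_0\qquad\text{on }\mathcal C,$$
where $\omega_0:=\min_{\mathcal C}\omega\geqslant cT^2$.

For $t\in[-3\ve,-2\ve]$, put $E_t:=E\cap\mathcal C\cap\{r>t\}$ and $v(t):=\vol_g(E_t)$. For almost every $t$, the $g$-area of $E\cap\mathcal C\cap\{r=t\}$ is $-v'(t)$. Comparing $E$ with $E\setminus E_t$ and dividing by $\omega_0$, we find
$$\Per_g(E_t)\leqslant-Cv'(t)+C\mu_0\,\omega_0^{1/(n-1)}v(t).$$
The isoperimetric inequality of the fixed metric $g$ gives $v^{(n-1)/n}\leqslant C\Per_g(E_t)$. For small $\mu_0$ the last term above can be absorbed, and so
\begin{equation}\label{ODE}
(v^{1/n})'\leqslant-c\quad\text{almost everywhere on }\{v>0\}.
\end{equation}
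Integrating along normal geodesics produces a uniformly bounded multiple of $\nabla r$ on $\mathcal C$ that has $g$-divergence $1$ and vanishes on $\{r=-3\ve\}$. The divergence theorem for this field and \eqref{PerBound} give
$$v(-3\ve)\leqslant C\Per_g(E;\mathcal C)\leqslant C/\omega_0\leqslant CT^{-2}.$$
For large $T$, inequality \eqref{ODE} now forces $v(-\frac52\ve)=0$. This proves the claim.

Lemma \ref{SmoothingLemma}, applied to $Y=(\Int X^\circ,\tilde g_b)$, gives the domain $\Omega$.
\end{proof}

\subsection{Folding over the Circle}

We use two known results.

\begin{itemize}
\item[(D)] A PSC metric on a compact manifold with strictly mean convex boundary can be changed, in an arbitrarily small neighborhood of the boundary, into a PSC metric whose double is smooth. See \cite[Theorem 5.7]{GL1980a} and \cite{BH}.
\item[(S)] Let $N$ be a connected closed manifold with $\dim N\geqslant5$. Let $V$ be a compact manifold with $\p V=N\sqcup W$, and let $P\colon V\to N$ be a retraction with $TV\cong P^*TN\oplus\R$. If $W$ has a PSC metric, then so does $N$.
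\end{itemize}

Statement (S) is a case of the bordism form of the surgery theorem \cite{GL1980b,SY1979}; see \cite[Theorem 1.5]{EF}, and \cite{Rade2023} for its use on bands. Indeed, surgeries in the interior of $V$ make $P$ a $3$-connected map. The pair $(V,N)$ is then $2$-connected, so $N$ is obtained from $W$ by surgeries of codimension at least $3$.

\begin{thm}[Folding theorem]\label{Folding}
Let $B=S^1$ and $\dim N\geqslant5$. If some fiberwise PSC metric on $M$ has a $1$-potential, then the manifold $N$ has a PSC metric.
\end{thm}

\begin{proof}
Take $\tilde g$ and $f$ from Proposition \ref{ConvexProp}. Write $S^1=\R/\Z$. We identify nearby fibers of $M^\circ$ by the flow of a lift of $\p/\p b$ that is tangent to the boundary.

The properties of $\Omega$ in Proposition \ref{ConvexProp} are open in $b$. Hence there are finitely many short closed arcs $I_i$, whose interiors cover $S^1$, and domains $\Omega_i$ such that $\Omega_i$ has these properties for all $b\in I_i$. In the fiber $X_b^\circ$ with $b\in I_i$, define
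$$D_i^+:=\{f\leqslant0\}\cup\Omega_i,\qquad D_i^-:=\{f\leqslant0\}\setminus\Int\Omega_i,\qquad\Sigma_i^\pm:=\p\Omega_i\cap\{\pm f>0\}.$$
Since $f$ has no zeros outside $\Int\Omega_i$, these sets do not depend on $b\in I_i$. Each $D_i^\pm$ is a smooth compact domain with boundary $\p_-X_b^\circ\sqcup\Sigma_i^\pm$. For $b\in I_i\cap I_{i'}$ we have
\begin{equation}\label{Nested}
D_i^-\subset\{f<0\}\subset\{f\leqslant0\}\subset D_{i'}^+\setminus\Sigma_{i'}^+.
\end{equation}

Let $J$ be a large integer, and put $b_j:=\frac j{2J}$ for $j\in\Z/2J\Z$. Each arc $[b_{j-1},b_{j+1}]$ lies in some $I_{i(j)}$. Put $(D_j,\Sigma_j):=(D_{i(j)}^\pm,\Sigma_{i(j)}^\pm)$, with the sign $+$ for even $j$ and $-$ for odd $j$. By \eqref{Nested}, the domains $D_j$ and $D_{j+1}$ are nested over $[b_j,b_{j+1}]$. The closure $W_j$ of their difference is a compact $n$-manifold with boundary $\Sigma_j\sqcup\Sigma_{j+1}$. Near $\Sigma_j$, both $W_{j-1}$ and $W_j$ coincide with $\Omega_{i(j)}$.

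Choose a smooth function $\chi_j\colon W_j\to[0,1]$ that equals $0$ near $\Sigma_j$ and $1$ near $\Sigma_{j+1}$. Give $W_j$ the metric
$$(1-\chi_j)\,\tilde g_{b_j}+\chi_j\,\tilde g_{b_{j+1}}.$$
The pairs $(W_j,\chi_j)$ can be taken from a finite list that is independent of $J$. The differences $\tilde g_{b_{j+1}}-\tilde g_{b_j}$ tend to zero uniformly in $C^2$ as $J\to\infty$. For large $J$, all these metrics therefore have PSC. Their boundaries are strictly mean convex, and the metrics on $W_{j-1}$ and $W_j$ agree near $\Sigma_j$.

Glue $W_{j-1}$ to $W_j$ along $\Sigma_j$ for every $j$. Near each seam this is a doubling. By (D), the resulting closed $n$-manifold $W$ has a PSC metric.

Finally, let $c_j$ be the midpoint of $[b_j,b_{j+1}]$, and put
$$V:=\bigcup_jD_j\times[c_{j-1},c_j]\subset M^\circ.$$
The boundary of $V$ is the disjoint union of $\p_-M^\circ\cong N$ and
$$\bigcup_j\big(\Sigma_j\times[c_{j-1},c_j]\big)\cup\big(W_j\times\{c_j\}\big).$$
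After rounding the corners, the latter is diffeomorphic to $W$. The projection $M^\circ\cong N\times[-1,1]\to N$ restricts to a retraction $P\colon V\to N$ with $TV\cong P^*TN\oplus\R$. Now (S) applies.
\end{proof}

\section{Sharp Family Band Width Estimate}\label{Section3}

In this section, we first give examples to which our results apply, and then prove the statements of the introduction.

\begin{ex}\label{NonspinExample}
Take a very ample line bundle on an abelian variety of complex dimension $j\geqslant3$, and a holomorphic section transverse to the zero section. The unit circle bundle $Q$ of the dual line bundle is a nilmanifold of dimension $2j+1$. The section defines a function $Q\to\C$, whose argument is an open book decomposition. Thus
$$Q=T_\varphi\cup(\p P\times D^2),$$
where $T_\varphi$ is the mapping torus of a diffeomorphism $\varphi$ of the page $P$ that is the identity near $\p P$. The page is the complement of a tubular neighborhood of an ample divisor, so it has a handle decomposition with handles of index at most $j$. By the surgery theorem, its double $\p(P\times[0,1])$ has a PSC metric. So does
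$$Z:=P\cup_{\p P}P',\qquad P':=P\,\#\,(\C P^2\times S^{2j-4}).$$

Extend $\varphi$ to $Z$ by the identity on $P'$, and let $N=T_\varphi\cup(P'\times S^1)$ be its mapping torus. Define a map $N\to Q$ as follows. On $T_\varphi$ it is the identity. It sends a boundary collar of $P'\times S^1$ onto $\p P\times D^2$ by polar coordinates. On the rest it factors through $P'\times S^1\to P'\to P$, with image one closed page. This map has degree one. Since $Q$ is enlargeable, $N$ has no PSC metric by \cite[Theorem B]{BZdescent}.

By Corollary \ref{BaseCor} with $B'=S^1$, the sharp estimate \eqref{Sharp} holds for $N\to S^1$ and for $N\times S^2\to S^1\times S^2$. In the second bundle, the fiber, the base and the total space all have PSC metrics. The universal cover of $Z$ is not spin. Hence neither the vertical nor the full tangent bundle becomes spin on any cover.
\end{ex}

\begin{ex}
Let $\Sigma^9$ be a homotopy sphere with nonzero $\alpha$-invariant. Then $N=(S^8\times S^1)\,\#\,\Sigma^9$ is an $S^8$-bundle over $S^1$ with no PSC metric \cite{Hitchin}, so \eqref{Sharp} holds for it. Its vertical tangent bundle is spin, but it does not have infinite family $\widehat A$-area. Indeed, a family index in $K^0(S^1)=\Z$ equals the index on a round $S^8$, which vanishes for twisting bundles of small curvature.
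\end{ex}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Take $\alpha=\frac n{n-1}$ in Lemma \ref{PotentialLemma}. Then $\frac{2\pi}{\sqrt{\alpha\sigma}}=\ell$ and $\Phi(t)=\sqrt{(n-1)\sigma/n}\,\tan(\pi t/\ell)$. If either conclusion of the theorem fails, that lemma gives an $\frac n{n-1}$-potential for $g$. By Theorem \ref{Stretching}, the family width is then infinite, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CircleTheorem}]
Suppose that the family width is infinite. Then there is a fiberwise metric with $k_g\geqslant1$ and $\wid(g)\geqslant2\pi$. It has a $1$-potential by Lemma \ref{PotentialLemma}\,$(b)$, so $N$ has a PSC metric by Theorem \ref{Folding}.

Conversely, let $g_N$ be a metric on $N$ with scalar curvature at least $1$. Let $\varphi_t$ be the flow of a lift of $\p/\p b$ to $N$. The map $N\times\R\to N$, $(x,t)\mapsto\varphi_t(x)$, restricts to a covering map on each fiber $Z_b\times\R$. Pulling back $g_N$ gives a fiberwise metric with scalar curvature at least $1$. On each fiber, $dt$ is the pullback of $d\pi$, so its norm is bounded. Hence the width of $N\times[-S,S]$ tends to infinity with $S$.
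\end{proof}

\begin{proof}[Proof of Corollary \ref{BaseCor}]
Let $N'\to B'$ be the pullback bundle. After lifting $B'\to S^1$ to a finite cover of the circle, we may assume that its fibers are connected.

Suppose that $N\to B$ has infinite family width. Pulling back metrics shows that $N'\to B'$ does too. Let $g$ be a fiberwise metric on $N'\times[-1,1]\to B'$ with $k_g\geqslant2$ and $\wid(g)>S$, and form $g_\lambda$ as in Remark \ref{SongRemark}. Restrict $g_\lambda$ to the fibers of the composite map $N'\times[-1,1]\to S^1$. Each such fiber is a Riemannian submersion over a fiber of $B'\to S^1$. By O'Neill's formulas \cite[Chapter 9]{Besse}, its scalar curvature converges uniformly to $k_g$ as $\lambda\to\infty$. By \eqref{AdiabaticWidth}, its width exceeds $S$ for large $\lambda$.

Since $S$ is arbitrary, $N'\to S^1$ has infinite family width. This contradicts Theorem \ref{CircleTheorem}. So $N\to B$ has finite family width, and Theorem \ref{MainTheorem} applies. For the last assertion, take $B'=B\times S^1$.
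\end{proof}

\begin{proof}[Proof of Corollary \ref{PointCor}]
Passing to the infinite cyclic cover shows that $(c)$ implies $(a)$ and $(b)$. For the converses, it suffices to find a PSC metric on $Z\times[-1,1]$ with an $\frac n{n-1}$-potential. Indeed, Theorem \ref{Stretching} then shows that the trivial bundle $Z\times S^1\to S^1$ has infinite family width, and Theorem \ref{CircleTheorem} gives $(c)$.

In case $(a)$, the potential comes from Lemma \ref{PotentialLemma}\,$(b)$. In case $(b)$, let $g$ be the complete metric. Choose a smooth function $\rho$ on $Z\times\R$ with $|\nabla\rho|\leqslant1$ that tends to $\pm\infty$ at the two ends. Choose an even smooth function $0\leqslant\kappa\leqslant1$, supported in $[-1,1]$, with $\kappa(0)>0$ and $\kappa\circ\rho<k_g$. The solution of
$$2\Phi'=\kappa+\Phi^2,\qquad\Phi(0)=0$$
is odd and increasing, and it blows up at a finite time $t_0>1$.

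Let $X=Z\times[-S,S]$ contain $\{|\rho|\leqslant t_0\}$ in its interior. Choose an odd smooth function $\gamma\colon\R\to(-t_0,t_0)$ such that $0\leqslant\gamma'\leqslant1$, $\gamma(t)=t$ on $[-1,1]$, and $\Phi(\gamma(t_0))>\max_{\p X}|H_g|$. Then $h:=\Phi\circ\gamma\circ\rho$ satisfies
$$2|\nabla h|\leqslant\kappa\circ\rho+h^2<k_g+h^2\quad\text{on }X,\qquad H_g\pm h>0\quad\text{on }\p_\pm X.$$
Thus $h$ is a $1$-potential, and hence an $\frac n{n-1}$-potential.
\end{proof}

\appendix
\section{Proof of Lemma \ref{SmoothingLemma}}

We follow Gromov \cite{Gro2014} in passing to an inner parallel set. We then smooth it by adding up local functions that are \emph{strictly $(n-1)$-convex}, where $n=\dim Y$. This means that their Hessians have positive trace on every tangent hyperplane; cf.\ \cite{HL}.

\begin{proof}[Proof of Lemma \ref{SmoothingLemma}]
We use the standard regularity theory for minimizers \cite{Maggi,Simon}. After changing $E$ by a null set, we may assume that $E$ is open, that $\p E$ is the support of its perimeter measure, and that $\Gamma\subset E$. The tangent cones of $\p E$ are area-minimizing boundaries, and such a cone is a hyperplane if it lies in a half-space. Near a point with a planar tangent cone, $\p E$ is smooth and has mean curvature $\mu$. In particular, this holds at every point where a smooth ball touches $\p E$ from inside.

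Let $d:=\dist(\cdot,\p E)$ on $E$. On the compact set $\overline E$ we have $\mu\geqslant\mu_1>0$ and $\Ric\geqslant-C'$ for some constants. Fix $s>0$, less than the injectivity radius at all points of $\overline E$, such that $C's<\mu_1/2$ and $\Gamma\subset\{d>s\}$. Put $D:=\{x\in E:d(x)\geqslant s\}$, which is compact.

Let $d(x)=s$, and let $y\in\p E$ be a nearest point. Then $\p E$ is smooth near $y$. Push a small piece of $\p E$ outward by a small multiple of $\dist(y,\cdot)^2$. We obtain a hypersurface $S$ through $y$ that is disjoint from $E$ and has mean curvature greater than $\mu_1/2$ at $y$. The distance from $x$, restricted to $S$, has a unique and nondegenerate minimum at $y$. Therefore $\psi:=s-\dist(\cdot,S)$ is smooth near $x$.

Since $d\leqslant\dist(\cdot,S)$ on $E$, we have $\psi\leqslant0$ on $D$, and $\psi(x)=0$. The Riccati equation along the geodesic from $y$ to $x$ gives
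$$\Delta\psi(x)\geqslant\frac{\mu_1}2-C's>0.$$
For a unit vector $e$ at $x$, the trace of $\nabla^2\psi+\lambda\,d\psi\otimes d\psi$ on $e^\perp$ equals
$$\Delta\psi-\nabla^2\psi(e,e)+\lambda\big(1-d\psi(e)^2\big).$$
For $e$ near $\pm\nabla\psi$ this is positive for all $\lambda\geqslant0$, because $\nabla^2\psi(\nabla\psi,\cdot)=0$. For the remaining $e$ it is positive once $\lambda$ is large. Fix such a $\lambda$. For small $\epsilon>0$, the function
$$\phi_x:=\exp(\lambda\psi)-1-\epsilon\dist(x,\cdot)^2$$
is then strictly $(n-1)$-convex on a small closed ball $O_x$ about $x$, which we take disjoint from $\Gamma$. It vanishes at $x$ and is negative on $(D\cap O_x)\setminus\{x\}$.

Choose $\epsilon_x>0$ with $\phi_x<-\epsilon_x$ on $D\cap\p O_x$. Let $\vartheta\colon\R\to\R$ be smooth and convex, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta'>0$ on $(0,\infty)$. The function $G_x:=\vartheta(\phi_x+\epsilon_x)$ on $D\cap O_x$ extends by zero to a continuous function on $D$ that is smooth on $\{d>s\}$. It is positive at $x$. Its Hessian has nonnegative trace on every hyperplane, and the trace is positive wherever $G_x>0$.

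By compactness, some finite sum $G$ of the functions $G_x$ is positive on $\{d=s\}$. Choose a regular value $\tau$ of $G$ on $\{d>s\}$ with $0<\tau<\min_{\{d=s\}}G$. Then
$$\Omega:=\{x\in D:G(x)\leqslant\tau\}$$
is a compact domain in $\{d>s\}$ with smooth boundary. It contains $\Gamma$ in its interior, since $G$ vanishes near $\Gamma$. The mean curvature of its boundary is $\tr_{T\p\Omega}\nabla^2G/|\nabla G|>0$.
\end{proof}

\end{document}
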